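# Bounding the neutrino chemical potential with flavour mixing and the second law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Big Bang Nucleosynthesis (BBN) fixes the electron neutrino degeneracy parameter at the percent level, but leaves much room for the other flavours and for later epochs. The most recent analysis allows $|\xi_{\nu_x}|\le0.46$ for constant muon and tau degeneracies. With time dependence, it allows $|\xi_{\nu_x}|\le0.87$ at BBN and a common degeneracy of 0.44, 0.77 and 1.1 at $z=1100$, 115 and 10. We tighten these limits analytically. For thermal neutrinos, flavour mixing implies an inequality between the total lepton number $L$, the electron neutrino asymmetry and $N_{\rm eff}$. It gives $|\xi_{\nu_x}|\le0.38$ and $|L|\le0.133$ at 95% C.L. It needs no solution of the flavour transport equations, whose published solutions for $L\neq0$ omit a recently identified matter potential. After BBN, a charge-symmetric bath cannot raise $|\xi_\nu|$ at the standard neutrino temperature unless it is at least 3/2 times as hot as the neutrinos, which gives $|\xi_\nu|\le0.027$ at every redshift. Early decays of a scalar carrying lepton number give $|\xi_\nu|\le0.31$ for any lifetime and any spectrum. If the scalar thermalizes while relativistic, then $\Delta N_{\rm eff}\ge0.177$ and $|\xi_\nu|\le0.053$.

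## I. Introduction

The baryon asymmetry of the Universe, $\eta_B\simeq6\times10^{-10}$, is measured to better than one percent [1]. Its leptonic counterpart could be eight orders of magnitude larger, because it can be stored in relic neutrinos. We describe it by

$$L=\frac{1}{T_\star^3}\sum_{\alpha=e,\mu,\tau}(n_{\nu_\alpha}-n_{\bar\nu_\alpha}),\tag{1}$$

where $T_\star\propto1/a$ is the standard neutrino temperature. The asymmetry per photon today is $\eta_\nu=1.49L$.

Ghedini, Impavido, Gariazzo, Mena and Wang [2] recently constrained the degeneracy parameters $\xi_{\nu_e}$ and $\xi_{\nu_x}$ ($x=\mu,\tau$), both as constants and as free functions of redshift. They combined Planck, ACT, SPT and DESI data with helium measurements, including that of the LBT [3]. They found that $\xi_{\nu_x}$, and any asymmetry generated after BBN, are only weakly constrained. Their parametrization is diagonal in flavour and contains no source for the energy that a varying $\xi_\nu$ requires.

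Other studies follow the asymmetries through flavour oscillations [4–6]. In this way Domcke et al. [6] obtained $-0.12\le L\le0.13$ for normal mass ordering and $-0.10\le L\le0.12$ for inverted ordering. Tran [7] and Froustey and Pitrou [8] have since shown that those calculations omit a charged-lepton potential which changes the evolution qualitatively. Both treat $L=0$. Reference [7] notes that the limit on $L$ should be recomputed, and Ref. [8] leaves this to future work.

Our aim is to improve the limits of Ref. [2] with arguments that are insensitive to such details. We build on two earlier ideas. Barenboim, Kinney and Park [9] observed that the asymmetry at BBN is diagonal in the mass basis, which increases its energy, and Ref. [10] used this in cosmological fits. References [11, 12] used conservation laws to find the effect on $N_{\rm eff}$ of a light scalar coupled to symmetric neutrinos. Pauli-blocking limits on the relic density [13] are also related. To our knowledge, the inequalities of Sec. IV are new.

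Section II describes the relevant physics. Section III gives the method, the scenarios and the data. Section IV states and derives the bounds, and Sec. V concludes.

## II. Phenomenology of the neutrino asymmetry

### A. Effects on BBN and CMB

We measure temperatures $t$ and momenta $y$ in units of $T_\star$. Number and entropy densities are in units of $T_\star^3/\pi^2$, and energy densities in units of $T_\star^4/\pi^2$. With $I_k(\xi)=-{\rm Li}_k(-e^{\xi})$, one relativistic Fermi–Dirac state has

$$n=t^3I_3,\qquad e=3t^4I_4,\qquad s=t^3(4I_4-\xi I_3).\tag{2}$$

We write $n(\xi)$, $e(\xi)$ and $s(\xi)$ for the values at $t=1$. In particular $n_0=0.90154$, $e_0=2.84110$ and $s_0=3.78813$ at $\xi=0$. Bars denote antineutrinos. We will use

$$I_3(\xi)-I_3(-\xi)=\frac{\pi^2\xi+\xi^3}{6},\qquad I_4(\xi)+I_4(-\xi)=\frac{7\pi^4}{360}+\frac{\pi^2\xi^2}{12}+\frac{\xi^4}{24}.\tag{3}$$

For any spectrum, a flavour has asymmetry $\lambda=6(n-\bar n)/\pi^2$ and adds $(e+\bar e)/2e_0-1$ to $N_{\rm eff}$. Thus $6L=\sum_\alpha\lambda_\alpha$. For the spectra of Ref. [2], which have $t=1$ and $\bar\xi=-\xi$,

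$$\lambda=\xi+\frac{\xi^3}{\pi^2},\qquad \Delta N=\frac{15}{7}\left[\left(1+\frac{\xi^2}{\pi^2}\right)^2-1\right].\tag{4}$$

We quote every bound on $\lambda$ as the equivalent $\xi$ given by Eq. (4). As in Ref. [2], the 1.5% difference between 3 and 3.044 is neglected in this conversion.

For helium we linearize the fit in Eq. (2.22a) of Ref. [6]:

$$\ln\frac{Y_p}{0.2470}=-0.961\,\lambda_e+0.053\,\Delta N_{\rm BBN}-0.122\,\Delta N_e .\tag{5}$$

Here $\Delta N_{\rm BBN}$ is the total excess radiation at BBN, and $\Delta N_e$ is the part carried by $\nu_e$ and $\bar\nu_e$. The quadratic terms of the fit would shift our limits on $L$ by about $10^{-3}$ at most.

### B. Effects of flavour mixing

We make two assumptions about the neutrinos during neutron freeze-out.

* **(M1)** Their state is Fermi–Dirac, with a temperature $t\ge1$ and an arbitrary Hermitian degeneracy matrix $\hat\xi$ ($-\hat\xi$ for antineutrinos). Time averages of such states at fixed comoving energy are allowed.
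* **(M2)** The time-averaged asymmetry matrix is diagonal in the mass basis.

Assumption (M1) is weaker than that of Ref. [2], where $t=1$ and $\hat\xi$ is diagonal in flavour. Assumption (M2) is the observation of Ref. [9]. At 1 MeV the slowest vacuum oscillation is $10^4$ times faster than the expansion, and Refs. [7, 8] extract the BBN asymmetry in this way. The flavour-diagonal state of Ref. [2] satisfies (M2) only if $\xi_{\nu_e}=\xi_{\nu_x}$.

***Why $t\ge1$*** – Numerical solutions show that flavour relaxation heats the neutrinos [6]. This can be derived for an arbitrary flavour Hamiltonian in a simplified model: Maxwell–Boltzmann statistics, massless electrons, no muons, and a thermal neutrino state at all times.

Consider an instant at which neutrinos and plasma have the same temperature, set to 1. In the eigenbasis of $\hat\xi$, normalize the densities to $e^{\pm\xi_a}$. The asymmetries are then $A_a=2\sinh\xi_a$ and the energy is $\sum_a6\cosh\xi_a$. The commutator in the kinetic equations [14] has no diagonal elements in this basis. Neutrino–neutrino collisions conserve the energy and the asymmetry matrix. Only reactions with $e^\pm$ that connect two states $a\ne b$ are out of balance.

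Let $r$ be the rate coefficient of $\nu_a\bar\nu_b\to e^+e^-$. That of the scattering $\nu_a\to\nu_b$ is $4r$, since the squared amplitudes average to $1/3$ and $4/3$ in common units. On average an annihilation gives energy 8 to the plasma, and a scattering gives none. With $\Delta=\xi_a-\xi_b$,

$$\dot A_b=-\dot A_a=2r\,[\sinh\Delta+4(\sinh\xi_a-\sinh\xi_b)],\qquad W_\gamma=16r(\cosh\Delta-1),$$

where $W_\gamma$ is the power delivered to the plasma. The relaxation releases the power $W=3(\tanh\xi_a-\tanh\xi_b)\dot A_b$. Setting $c=\cosh(\Delta/2)$ and $C=\cosh[(\xi_a+\xi_b)/2]$,

$$\frac{W}{W_\gamma}=\frac{3c\,(c+4C)}{4\,(c^2+C^2-1)} .$$

Hence $W\ge2W_\gamma$ whenever $5c^2-12cC+8C^2\le8$. This quadratic form is convex, and on the corners of $[1,\cosh1]^2$ it is below 5.6. The condition therefore holds for $|\xi_a|\le1$.

In that range the neutrino heat capacity at fixed $A_a$ is $\sum_a(6\cosh\xi_a+18/\cosh\xi_a)\le72$, while that of the plasma is 72. The neutrinos retain $W-W_\gamma\ge W_\gamma$, so they warm at least as fast as the plasma and never fall below its temperature. For the full kinetic equations, (M1) remains an assumption.

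### C. Effects of a time dependence

Changing the asymmetry after BBN requires a new sector. Suppose that this sector and the neutrinos exchange no energy with photons, and that their total pressure obeys $p\le\rho/3$, as for any gas of particles. Energy conservation gives

$$\frac{d(a^4\rho)}{d\ln a}=a^4(\rho-3p)\ge0 .\tag{6}$$

If all of this energy is free-streaming radiation by the time the CMB modes enter the horizon, then $\Delta N_{\rm BBN}\le\Delta N_{\rm CMB}$. A free reconstruction of $\xi_\nu(z)$ does not respect this ordering.

## III. Methodology and datasets

### A. Variational formalism

***Size of the asymmetry matrix*** – Let $\Lambda$ be the matrix whose diagonal entries are the $\lambda$'s. Under (M1), a neutrino energy excess $\Delta N$ implies

$$\sqrt{{\rm tr}\,\Lambda^2}\le R(\Delta N)\equiv\pi\sqrt{h(7\Delta N/15)},\qquad h(d)=(1+d)^{3/2}-(1+d).\tag{7}$$

To see this, take $t=1$ and let $d_a=7\Delta N_a/15$ for each eigenstate. Equation (4) gives $\lambda_a^2=\pi^2h(d_a)$. Since $h$ is convex and $h(0)=0$, we have $\sum_ah(d_a)\le h(\sum_ad_a)$. Raising $t$ at fixed $\lambda_a$ raises the energy, because the heat capacity is positive, so Eq. (7) also holds for $t>1$. It survives time averaging because the norm is convex. Every $\Delta N_a$ is non-negative, so we also obtain $0\le\Delta N_e\le\Delta N$.

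***Energy of an arbitrary spectrum*** – For any occupation numbers, any $t>0$ and any real $\xi$,

$$e\ge t\,s+t\,\xi\,n-t^4I_4(\xi).\tag{8}$$

This is the Gibbs variational principle. At each momentum,

$$(y/t-\xi)f+f\ln f+(1-f)\ln(1-f)\ge-\ln\left(1+e^{\xi-y/t}\right),$$

because the left side is convex in $f$ and is minimized by the Fermi–Dirac value. Integration over momenta gives Eq. (8). For a density matrix we apply it to each eigenvalue. Being linear in $e$, $s$ and $n$, it also holds for flavour averages.

### B. Cosmological scenarios

***Case $(1+2)\nu$*** – The flavours have independent asymmetries at BBN, subject to (M1) and (M2). We define $\xi_{\nu_x}$ from $\lambda_x=(\lambda_\mu+\lambda_\tau)/2$. The asymmetries may be constant, or may vary later under the conditions of Sec. II C.

In the other three cases all flavours share a degeneracy $\xi_0$ at BBN, with $t=1$.

***Case $3\nu$, bath*** – The spectra keep the form used in Ref. [2], with a varying $\xi_\nu(z)$. The neutrinos exchange energy with a single bath in internal equilibrium at temperature $\theta(z)T_\star$. Its lepton chemical potential is zero or opposite in sign to $\xi_\nu$.

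***Case $3\nu$, decay*** – A complex scalar $\phi$ with lepton number 2 undergoes $\phi\leftrightarrow\nu\nu$ and $\phi^*\leftrightarrow\bar\nu\bar\nu$ after BBN. It disappears before the CMB modes enter the horizon ($z\gtrsim10^5$). Its mass, lifetime, flavour couplings and initial distribution are otherwise arbitrary, and so are the final neutrino spectra. Processes of higher order in the coupling or in $m_\nu/m_\phi$ are neglected.

***Case $3\nu$, thermalized*** – This is the strong-coupling limit of the decay case. The reactions reach equilibrium with all three flavours while $m_\phi$ is negligible compared with the temperature.

### C. Inference and measurements

We run no chains and use only published Gaussian constraints. For helium we take the LBT value $Y_p=0.2458\pm0.0013$ [3]. For the radiation density we take $N_{\rm eff}=3.02\pm0.11$ [15]. This value comes from Planck, ACT, SPT and DESI, with helium calibrated on the LBT and no assumption about BBN.

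Following Ref. [6], we allow $\Delta\chi^2\le3.84$ from the best fit with $\Delta N_{\rm CMB}\ge0$. That fit has $\chi^2=0.05$, so each measured quantity lies within $1.97\sigma$ of its central value, whatever their correlation. This gives

$$\Delta N_{\rm CMB}\le B,\qquad B=0.193 .\tag{9}$$

Equation (9) matches the limit $\Delta N_{\rm eff}<0.2$ of the constant $(1+2)\nu$ fit in Ref. [2]. We also quote results for $B=0.255$, the energy that Eq. (4) assigns to the recombination limit $|\xi_\nu|\le0.44$ of that paper. Comparing at equal $B$ separates the gain from our inequalities from any gain due to the data.

Inserting the helium measurement and $0\le\Delta N_e\le\Delta N_{\rm BBN}\le B$ in Eq. (5),

$$|\lambda_e|\le0.016+0.055B .\tag{10}$$

The right side is 0.027 and 0.030 for the two values of $B$. In the $3\nu$ cases Eq. (10) bounds $\xi_0$.

The perturbations of massless free-streaming particles do not depend on their spectrum [16], so Eq. (9) applies to non-thermal neutrinos. We assume adiabatic initial conditions and neglect the change in the late-time density $\Omega_\nu$.

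## IV. Results

Table II collects the limits. We now state and derive each one.

### A. Case $(1+2)\nu$

Let $P=\sum_i|U_{ei}|^4$, where $U$ is the mixing matrix. Under (M1) and (M2),

$$\boxed{\;\left|\,6L-\frac{\lambda_e}{P}\right|\le\sqrt{3-\frac1P}\;R(B)\;}\tag{11}$$

***Derivation*** – Write $u_i=|U_{ei}|^2$, and let $\lambda_i$ be the asymmetries of the mass states. By (M2), $\lambda_e=\sum_iu_i\lambda_i$, while $6L=\sum_i\lambda_i$. The weights $w_i=1-u_i/P$ satisfy

$$\sum_iw_i\lambda_i=6L-\frac{\lambda_e}{P},\qquad\sum_iw_i^2=3-\frac2P+\frac1P=3-\frac1P .$$

The Cauchy–Schwarz inequality and Eq. (7) then give Eq. (11).

The coefficient is optimal. The mass-diagonal state with $\xi_i\propto w_i$ and $t=1$ has $\lambda_e=0$ and saturates Eq. (11) at leading order in $B$. The mass ordering, $\theta_{23}$ and the CP phase do not enter.

Assumption (M2) has a known exception: synchronized oscillations stall when two eigenvalues of $\hat\xi$ are opposite [4, 7]. In that case $6L$ equals the third eigenvalue of $\Lambda$. Equation (7) then gives $6|L|\le R$, which is stronger than the limit below.

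***Limits*** – With $\sin^2\theta_{12}=0.307$ and $\sin^2\theta_{13}=0.022$ [17], we have $P=0.550$ and $\sqrt{3-1/P}=1.087$. The uncertainty of the angles changes the latter by about 1%. Using $2\lambda_x=6L-\lambda_e$,

$$6|L|\le1.087R+1.82|\lambda_e|,\qquad|\lambda_x|\le0.544R+0.41|\lambda_e| .$$

For $B=0.193$ we have $R=0.689$, and therefore

$$|L|\le0.133,\qquad|\xi_{\nu_x}|\le0.38 .\tag{12}$$

A flavour-diagonal treatment has $\sqrt2$ in place of 1.087. It therefore underestimates the minimum energy of a lepton number hidden from BBN by a factor of 1.69. By Eq. (6), the limit (12) also holds at BBN when the asymmetry varies later, where Ref. [2] allows 0.87.

The limit on $L$ is numerically close to that of Ref. [6], whose normalization differs from ours by at most about 5%. With the Planck data used there, Eq. (11) would give about 0.17, so it is looser than a transport calculation on equal data. Its advantage is that it uses no map from primordial to BBN asymmetries. It is therefore unaffected by the potential of Refs. [7, 8].

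Without DESI, the CMB gives $N_{\rm eff}=2.85\pm0.12$ [18]. This corresponds to $B=0.111$, $|L|\le0.10$ and $|\xi_{\nu_x}|\le0.29$. These values are only indicative, because that fit ties helium to standard BBN.

### B. Case $3\nu$, bath

If $\theta<3/2$, then $|\xi_\nu|$ cannot increase, and

$$\boxed{\;|\xi_\nu(z)|\le|\xi_0|\quad\text{at all times after BBN.}\;}\tag{13}$$

***Derivation*** – Take $\xi>0$ and $d\xi>0$; the other sign follows by exchanging neutrinos and antineutrinos. The summed occupation number is

$$f+\bar f=1-\frac{\sinh y}{\cosh y+\cosh\xi},$$

which increases with $\xi$ at every momentum. A neutrino mass can thus only increase the energy drawn from the bath. By Eqs. (2) and (3), this energy and the entropy gained by the neutrinos are, per flavour,

$$dE\ge\tfrac12(\pi^2\xi+\xi^3)\,d\xi,\qquad dS_\nu=\tfrac13\pi^2\xi\,d\xi .$$

The bath loses an entropy of at least $dE/\theta$. A chemical potential opposite to $\xi$ only adds to this loss. Hence

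$$dS_{\rm tot}\le\pi^2\xi\left(\frac13-\frac1{2\theta}\right)d\xi ,$$

which is negative for $\theta<3/2$ and contradicts the second law.

***Limits*** – Photons have $\theta=1.40$. A hidden bath with $\theta\ge3/2$ would contribute $\Delta N_{\rm eff}\ge2.5$ for each relativistic state, which is excluded at recombination. The condition therefore holds for photons, and for any allowed radiation bath that is present at recombination and is not reheated later.

Equation (10) then gives $|\xi_\nu(z)|\le0.027$ at all redshifts. This is 16 to 40 times below the limits of Ref. [2], for the same family of spectra. A larger $|\xi_\nu|$ needs a source that is much hotter, is out of equilibrium, or carries its own asymmetry. We turn to such a source next.

### C. Case $3\nu$, decay

For $|\xi_0|\le0.03$, the final flavour-averaged asymmetry obeys

$$\boxed{\;|\lambda|\le0.138+0.864\,B\;}\tag{14}$$

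***Derivation*** – The sectors $(\nu,\phi)$ and $(\bar\nu,\phi^*)$ evolve separately. Each conserves its number of neutrinos plus twice its number of scalars. Neither loses comoving entropy, by the $H$-theorem, or comoving energy, by Eq. (6). These statements include inverse decays and quantum statistics.

Take the final asymmetry to be positive, without loss of generality. Once the scalars have gone, the flavour averages satisfy

$$\bar n\ge n(-\xi_0),\qquad\bar e\ge e(-\xi_0),\qquad s\ge s(\xi_0),\qquad e+\bar e\le2e_0(1+B/3).$$

Equation (8) with $t=2/3$ and $\xi=2$ gives $n\le\frac34\left[e-\frac23s+\frac{16}{81}I_4(2)\right]$. Therefore

$$n-\bar n\le\frac34\left[2e_0\left(1+\frac B3\right)-e(-\xi_0)-\frac23s(\xi_0)+\frac{16}{81}I_4(2)\right]-n(-\xi_0).$$

The derivative of the right side with respect to $\xi_0$ is $\frac94I_3(-\xi_0)-\frac32I_3(\xi_0)+\frac12\xi_0I_2(\xi_0)+I_2(-\xi_0)$. This is positive in the allowed range, so we set $\xi_0=0.03$. The required values are

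$$I_4(2)=5.71638,\quad e(-0.03)=2.76106,\quad s(0.03)=3.87001,\quad n(-0.03)=0.87718 .$$

They give $n-\bar n\le0.2256+1.4206B$. Multiplying by $6/\pi^2$ yields Eq. (14).

***Limits*** – We find $|\xi_\nu|\le0.31$ for $B=0.193$, and 0.36 for $B=0.255$. The asymmetry is conserved after the decays, so the same limits hold at $z=115$ and $z=10$. They are tighter than those of Ref. [2] and assume nothing about the final spectrum.

### D. Case $3\nu$, thermalized

For $|\xi_0|\le0.03$, thermalization forces

$$\boxed{\;\Delta N_{\rm CMB}\ge0.177,\qquad|\xi_\nu|\le\begin{cases}0.053,&B=0.193,\\0.15,&B=0.255.\end{cases}\;}\tag{15}$$

The reason is that filling the scalar modes produces entropy, which the neutrinos later inherit. For a real scalar and no asymmetry, the corresponding cost is $\Delta N_{\rm eff}\simeq0.12$ [12].

***Derivation*** – In equilibrium, a sector has a neutrino fugacity $v\le1$ and a scalar fugacity $v^2$. Per flavour, its energy, conserved number and entropy are

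$$e=3t^4p(v),\qquad Q=t^3q(v),\qquad s=t^3[4p(v)-q(v)\ln v],$$

$$p(v)=I_4(\ln v)+\tfrac13{\rm Li}_4(v^2),\qquad q(v)=I_3(\ln v)+\tfrac23{\rm Li}_3(v^2).$$

At $v=1$ any further number sits in a condensate. The equilibrium entropy is non-decreasing in both $e$ and $Q$, because $\partial s/\partial e=1/t$ and $\partial s/\partial Q=-\ln v\ge0$.

Table I lists three reference states with $e=e_0$, together with their number $Q_*$ and entropy $s_*$. For each state, $Ge_0$ is a lower bound on the energy of a pure neutrino gas with $n\ge Q_*$ and $s\ge s_*$, obtained from Eq. (8). In the first two rows we use $\xi=0$ and $t^3=s_*/s_0$, so that $G=(s_*/s_0)^{4/3}$. In the third we use $t=0.89$ and $\xi=0.6$, with $I_4(0.6)=1.66382$.

| $v$ | $p$ | $q$ | $Q_*$ | $s_*$ | $G$ |
|---|---|---|---|---|---|
| $7/16$ | 0.49105 | 0.54705 | 0.89528 | 3.95462 | 1.0590 |
| $1/2$ | 0.57042 | 0.64491 | 0.94324 | 3.99101 | 1.0720 |
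| $1/\sqrt2$ | 0.85195 | 1.01295 | 1.09661 | 4.06930 | 1.1134 |

*Table I. Reference states, with $t^4=I_4(0)/p$. The entries follow from the power series of the polylogarithms.*

Let the initial neutrino energy of a sector be $ke_0$. Its total energy at thermalization is at least this large. Rescaling all temperatures by $k^{1/4}$ and using the monotonicity of the entropy, we obtain for each row

$$Q\ge k^{3/4}Q_*\;\Longrightarrow\;s\ge k^{3/4}s_*\;\Longrightarrow\;e_{\rm final}\ge k\,G\,e_0 .\tag{16}$$

The last step uses the $H$-theorem and $n_{\rm final}=Q$.

The two sectors have $k=e(\xi_0)/e_0$ and $\bar k=e(-\xi_0)/e_0$. Both exceed 0.971, both have a $3/4$ power below 1.0217, and $k+\bar k\ge2$. The ratio $n(\xi)/[e(\xi)/e_0]^{3/4}$ increases with $\xi$ and equals 0.8962 at $\xi=-0.03$. Both sectors therefore always satisfy the premise of Eq. (16) for the first row. This gives $\Delta N_{\rm CMB}\ge3\times0.0590=0.177$.

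Now take the final asymmetry to be positive. If the neutrino sector also satisfies the premise for a later row, then

$$\Delta N_{\rm CMB}\ge\tfrac32\left(kG+1.0590\,\bar k-2\right)\ge0.177+\tfrac32(0.971)(G-1.0590).$$

The right side exceeds 0.195 for the second row and 0.256 for the third. These values are above $B=0.193$ and $B=0.255$, respectively, so the premise must fail. It follows that

$$n-\bar n<1.0217\,Q_*-0.87718 ,$$

which is below 0.0866 and 0.2433 in the two cases. Thus $\lambda<0.053$ and $\lambda<0.148$, which proves Eq. (15).

***Limits*** – At the energy allowed by Ref. [2], the limit improves by a factor of 3 at recombination and 7 at $z=10$. It is much stronger for $B=0.193$ because the minimum cost of 0.177 nearly exhausts the allowed energy. Any limit $B<0.177$ would exclude this scenario.

| Case | Quantity | Ref. [2], with LBT | $B=0.255$ | $B=0.193$ |
|---|---|---|---|---|
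| $(1+2)\nu$, constant | $\xi_{\nu_x}$ | 0.46 | – | **0.38** |
| $(1+2)\nu$, constant | $L$ | 0.16 (implied) | – | **0.133** |
| $(1+2)\nu$, varying | $\xi_{\nu_x}$ at BBN | 0.87 | 0.44 | **0.38** |
| $3\nu$, bath | $\xi_\nu$ after BBN | 0.44, 0.77, 1.1 | 0.030 | **0.027** |
| $3\nu$, decay | $\xi_\nu$ after BBN | 0.44, 0.77, 1.1 | 0.36 | **0.31** |
| $3\nu$, thermalized | $\xi_\nu$ after BBN | 0.44, 0.77, 1.1 | 0.15 | **0.053** |

*Table II. Upper limits on absolute values at 95% C.L. Triples refer to $z=1100$, 115 and 10, and our limits apply at all three redshifts. The entries of Ref. [2] are the larger endpoints of its Bayesian intervals. Our last column uses the $\Delta\chi^2$ criterion of Sec. III C.*

## V. Conclusions

We have tightened the limits of Ref. [2] on the muon and tau degeneracies and on a common degeneracy acquired after BBN. Flavour mixing raises the energy needed to hide a lepton number from helium. The resulting inequality gives $|\xi_{\nu_x}|\le0.38$ and $|L|\le0.133$. It restores a limit on the total lepton number that does not depend on the flavour transport now under revision.

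After BBN, the second law keeps $|\xi_\nu|$ below 0.027 for a symmetric thermal bath. Early scalar decays allow at most 0.31, and at most 0.053 if the scalar thermalizes.

These results have limits of scope. We do not improve the measurement of $\xi_{\nu_e}$ at BBN. The bound on $L$ rests on (M1) and (M2), and a full transport calculation with the new potentials should be somewhat stronger. The post-BBN bounds hold only for the stated sources, and we claim nothing for relics that decay after the CMB modes enter the horizon.

Some restriction on the source is unavoidable. Resonant conversion into sterile states can create an asymmetry at no cost in energy [19]. Converting all antineutrinos in this way would give $\lambda=6n_0/\pi^2=0.55$ with $\Delta N_{\rm eff}=0$, beyond even the recombination limit of Ref. [2]. Within their scope, Eqs. (11), (13), (14) and (16) can be applied directly to future measurements of $N_{\rm eff}$ and $Y_p$.
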